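# Multiple testing with the horseshoe, uniformly over sparse vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multiple testing with the horseshoe and related heavy-tailed priors in the sparse normal means model. Banerjee, Castillo and Villers found the limiting false discovery rate (FDR) and false negative rate (FNR) of two empirical Bayes procedures when all signals lie at or above the detection boundary. We remove the assumption on the signals. Uniformly over vectors with $o(n)$ nonzero coordinates, the $s$-value procedure has vanishing FDR, and the $S$- and $Cs$-value procedures at level $t$ have FDR at most $t+o(1)$. The FNR of all three equals the local minimax risk up to $o(1)$. The results cover a family of global–local and spike-and-slab priors. For $s$- and $Cs$-values they also hold under hierarchical Bayes and weakly correlated noise. We exhibit a phase transition of the FDR below the boundary, and show that uniform control fails for the Laplace slab.

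## 1. Introduction

The FDR is the usual measure of type I error in large-scale testing. The Benjamini–Hochberg procedure [5] controls it under independence whatever the sizes of the signals. Bayesian procedures are calibrated for a parameter drawn from the prior, and one would like to know whether they give the same protection at every fixed sparse vector.

For spike-and-slab priors, Castillo and Roquain [9] answered this up to a constant. With at most $n^\upsilon$ signals, $\upsilon<1$, the empirical Bayes $\ell$-value procedure has vanishing FDR, and a slightly modified $q$-value procedure has FDR at most $Ct$. Their simulations suggest $C=1$, which they proved for strong signals. Abraham, Castillo and Roquain [1] obtained the limit $t$ for the cumulative $\ell$-value ($C\ell$) procedure, also for strong signals, and left general signals open. In [2] they determined the sharp minimax FDR+FNR risk.

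For continuous shrinkage priors such as the horseshoe [8], the known error bounds require signal strength conditions. Salomond [13] treated large signals. Paul, Ghosh and Chakrabarti [12] proved sharp minimaxity over beta-min classes for rules that threshold the shrinkage factor, including adaptive versions under conditions on the sparsity.

The closest work is that of Banerjee, Castillo and Villers [4], who introduced the $s$-, $S$- and $Cs$-value procedures. For the empirical Bayes horseshoe, they show that the first is sharp minimax when all $s_n$ signals are at least $\sqrt{2\log(n/s_n)}+b$ in absolute value. They also show that the second has FDR tending to $t\le1/2$ when all signals have exactly this size. They conjecture extensions to $Cs$-values, hierarchical Bayes and other priors.

The contributions of this paper are the following.

1. We prove FDR control with the exact constant, uniformly over all $o(n)$-sparse vectors (Theorem 1). This covers the $Cs$-value procedure under the fully Bayesian horseshoe. For the quasi-Cauchy slab it gives $C=1$ asymptotically in [9], without polynomial sparsity, and settles the question left in [1].
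2. We compute the FNR at every sparse vector (Theorem 2).
3. We show that the FDR tends to $t$ for general signal shapes, and find where this stops being true for equal signals (Theorem 3).
4. We show that the tail condition on the prior cannot be dropped (Proposition 1).

*Outline of the paper.* Section 2 defines the procedures, Section 3 states the results and Section 4 discusses them. The theorems are proved in Section 5, and the technical lemmas in the Appendix.

## 2. Multiple testing procedures for heavy-tailed priors

### 2.1. Setting and notation

*Sequence model.* We observe
$$X_i=\theta_i+\varepsilon_i,\quad 1\le i\le n,\qquad (\varepsilon_i)\sim\mathcal N(0,\Sigma).$$
The matrix $\Sigma$ is positive definite with unit diagonal, and its eigenvalues are at most a constant $C_\Sigma$. The model of [4] is $\Sigma=I$. All posteriors are computed as if $\Sigma=I$, so the procedures do not use $\Sigma$.

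*Sparse vectors.* Let $S_\theta=\{i:\theta_i\ne0\}$, $s_\theta=|S_\theta|$ and $\ell_0[s_n]=\{\theta:s_\theta\le s_n\}$. Throughout, $1\le s_n=o(n)$. We do not assume $s_n\to\infty$.

*Risks.* If a procedure $\varphi$ rejects $R$ of the hypotheses $\theta_i=0$, and $V$ of these are true, we set
$$\mathrm{FDP}=\frac V{R\vee1},\qquad \mathrm{FDR}(\theta,\varphi)=E_\theta\,\mathrm{FDP},\qquad \mathrm{FNR}(\theta,\varphi)=\frac{s_\theta-E_\theta(R-V)}{s_\theta\vee1}.$$

*Notation.* We write $\phi$ and $\bar\Phi$ for the standard normal density and upper tail, and $\zeta_u=\sqrt{2\log(1/u)}$.

### 2.2. Sparse priors

Fix a tail index $\alpha\in(0,2)$. Given a hyperparameter $w\in W$, the coordinates are independent with law $\Pi_w$ of one of two types.

*Global–local priors (GL).* Here $W=(0,\infty)$ and $w=\tau^\alpha$. For some $a_0>0$,
$$\theta_1\mid\lambda\sim\mathcal N(0,\tau^2\lambda^2),\qquad \lambda\ \text{has density}\ c_0\lambda^{2a_0-1}(1+\lambda^2)^{-a_0-\alpha/2}.$$
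These are three-parameter beta mixtures [3]. The horseshoe is the case $a_0=1/2$, $\alpha=1$, for which $w=\tau$.

*Spike-and-slab priors (SAS).* Here $W=(0,1]$ and $\Pi_w=(1-w)\delta_0+w\Gamma$. The slab $\Gamma$ is symmetric, and $g=\phi*\Gamma$ is asymptotic to a positive multiple of $|x|^{-1-\alpha}$. The Cauchy and quasi-Cauchy slabs have $\alpha=1$.

### 2.3. Choice of the hyperparameter

Let $f_w=\phi*\Pi_w$ and $L(w)=\sum_i\log f_w(X_i)$. Both usual choices of $w$ define a random probability measure $\mu$ on $W$.

*Empirical Bayes (EB).* We take $\mu=\delta_{\hat w}$, where $\hat w$ maximises $L$ over $[1/n,1]$.

*Hierarchical Bayes (HB).* We take for $\mu$ the posterior law of $w$. The hyperprior is a fixed density $\pi$ on $W$, or its normalised restriction to $[1/n,1]$. We assume that for some $\xi,C>0$,
$$\pi(w)\le Cw^{\xi-1}\ \text{ on }W,\qquad \pi(w)\ge w^{\xi-1}/C\ \text{ near }0.\tag{1}$$
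This includes the half-Cauchy prior on $\tau$ and the uniform prior on the SAS weight.

### 2.4. The $s$-, $S$- and $Cs$-value procedures

For GL priors, following [4], set
$$s(x;w)=2\Pi_w(\theta_1<0\mid X_1=|x|),\qquad S(x;w)=2\Pi_w(\theta_1<0\mid X_1\ge|x|).$$
For SAS priors, the same symbols denote the $\ell$-value and the $q$-value [14]:
$$s(x;w)=\Pi_w(\theta_1=0\mid X_1=x),\qquad S(x;w)=\Pi_w(\theta_1=0\mid |X_1|\ge|x|).$$
Put $\hat s_i=\int s(X_i;w)\,\mu(dw)$. For a GL prior under HB, this is twice the smaller of the posterior probabilities of $\theta_i<0$ and $\theta_i>0$, as in [4].

Fix $t\in(0,1)$. The three procedures are as follows.

- $\varphi^s$ rejects when $\hat s_i<t$.
- $\varphi^{Cs}$ rejects the $j$ smallest $\hat s_i$, where $j$ is the largest integer for which their average is at most $t$. It rejects nothing if there is no such $j$. For SAS priors this is the $C\ell$-value procedure [1, 15].
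- $\varphi^S$ rejects when $S(X_i;\hat w)<t$.

Statements on $\varphi^s$ and $\varphi^{Cs}$ apply to both EB and HB. The procedure $\varphi^S$ is defined for EB only.

## 3. Main results

In Theorems 1–3 the prior is any of those in Section 2.2, and $t\in(0,1)$ is fixed.

### 3.1. Uniform control of the FDR

**Theorem 1.** *As $n\to\infty$, the following hold.*

*(i) For every $\epsilon>0$,*
$$\sup_{\theta\in\ell_0[s_n]}\mathrm{FDR}(\theta,\varphi^s)\to0,\qquad \sup_{\theta\in\ell_0[s_n]}P_\theta\big(\mathrm{FDP}(\varphi^{Cs})>t+\epsilon\big)\to0.$$
*In particular, $\sup_{\theta\in\ell_0[s_n]}\mathrm{FDR}(\theta,\varphi^{Cs})\le t+o(1)$.*

*(ii) If $\Sigma=I$, then $\sup_{\theta\in\ell_0[s_n]}\mathrm{FDR}(\theta,\varphi^S)\le t+o(1)$.*

*Remark (sharpness).* If $s_n\to\infty$, the suprema bounded by $t+o(1)$ converge to $t$, by Theorem 3(i) below.

*Remark (credible intervals).* For GL priors, $\varphi^s$ selects the coordinates whose equal-tailed $(1-t)$-credible interval excludes $0$ [4]. This common use of the horseshoe therefore has vanishing FDR uniformly over sparse vectors.

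### 3.2. The FNR at an arbitrary sparse vector

For $\theta\ne0$, let
$$\Lambda(\theta)=\frac1{s_\theta}\sum_{i\in S_\theta}\bar\Phi\big(|\theta_i|-\zeta_{s_\theta/n}\big).$$

**Theorem 2.** *For each $\varphi\in\{\varphi^s,\varphi^S,\varphi^{Cs}\}$,*
$$\sup_{\theta\in\ell_0[s_n],\ \theta\ne0}\big|\mathrm{FNR}(\theta,\varphi)-\Lambda(\theta)\big|\to0.$$
*Consequently $\mathrm{FDR}(\theta,\varphi^s)+\mathrm{FNR}(\theta,\varphi^s)=\Lambda(\theta)+o(1)$, uniformly over the same set.*

*Remark (optimality).* Let $\Sigma=I$ and $s_n\to\infty$. Consider the vectors with exactly $s_n$ nonzero coordinates whose absolute values, in some order, are at least given positive numbers. By [2], the minimax FDR+FNR risk over such a class is the supremum of $\Lambda$ over the class, plus $o(1)$. So $\varphi^s$ is sharp minimax over all these classes at once. Theorem 1 of [4] is the case of the EB horseshoe with all bounds equal to $\zeta_{s_n/n}+b$.

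### 3.3. The exact FDR and a phase transition

**Theorem 3.** *Consider a sequence of vectors $\theta\in\ell_0[s_n]$.*

*(i) If $s_\theta\to\infty$ and $\limsup\Lambda(\theta)<1$, the FDPs of $\varphi^S$ and $\varphi^{Cs}$ tend to $t$ in probability.*

*(ii) Suppose that $s_\theta\ge n^\upsilon$ for some $\upsilon>0$, and that for all $i\in S_\theta$,*
$$|\theta_i|=\Big(1-\frac{\kappa_n}{\log\log(n/s_\theta)}\Big)\sqrt{2\log(n/s_\theta)},\qquad 0\le\kappa_n\to\kappa<\infty.$$
*Then, in probability,*
$$\mathrm{FDP}(\varphi^S)\to\frac t{t+(1-t)e^\kappa},\qquad \mathrm{FDP}(\varphi^{Cs})\to\big(1-(1-t)e^\kappa\big)_+.$$

Theorem 2 and part (i) together contain Theorem 2 of [4]. Part (ii) with $\kappa=0$ shows that the limit $t$ persists for signals $\zeta_{s_\theta/n}+b_n$ with $b_n\to-\infty$, provided $|b_n|=o(\zeta_{s_\theta/n}/\log\zeta_{s_\theta/n})$. For $\kappa>0$ both procedures are conservative, and their limits differ.

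### 3.4. The role of the tails

**Proposition 1.** *Let $\Sigma=I$. Consider an SAS prior with a symmetric slab of finite variance such that $g(x)\ge e^{-C(1+|x|)}$ for some $C$. There are $s_n=o(n)$ and vectors $\theta\in\ell_0[s_n]$ along which the FDRs of the three EB procedures tend to $1$.*

This applies to the Laplace slab and to Student slabs with more than two degrees of freedom. Student slabs with fewer than two are covered by Theorem 1. In particular, for the Laplace slab, polynomial sparsity in [9] cannot be weakened to $s_n=o(n)$.

*Proof ingredients.* The proofs in [4] locate $\hat\tau$ near a deterministic value computed from the signal sizes. For arbitrary signals, $\hat\tau$ need not concentrate. We show instead that the likelihood equation ties the number of discoveries predicted by the prior to the number of large signal observations. This yields a self-consistency condition in the sense of [7]. The key estimate is Lemma 3, which says that weak signals cannot inflate the score without also producing large observations. It uses $\alpha<2$ in an essential way.

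The split of the score into null and signal parts comes from [10, 9, 16]. The first-order expansion of $f_w$ behind Lemma 2 is a quantitative form of the sparse-limit approximation of McCullagh and Polson [11].

## 4. Discussion

For these heavy-tailed priors, sparsity alone makes the posterior-based procedures valid at their nominal level. Signal strength determines their power and how much of the level they use.

Several questions remain. The results are asymptotic and give no rates, whereas [9, 1] give rates in their settings. We use independence only in Theorem 1(ii), and do not know whether it is needed there. The critical index $\alpha=2$ is not treated, nor are the regression and graphical models simulated in [4].

## 5. Proofs of the main results

### 5.1. Notation and main technical lemmas

Let $U_i=2\bar\Phi(|X_i|)$, and let $x(u)$ solve $2\bar\Phi(x)=u$. The $U_i$ are almost surely distinct. Define
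$$N_0(u)=\#\{i\notin S_\theta:U_i\le u\},\qquad N_1(u)=\#\{i\in S_\theta:U_i\le u\}.$$
Their means are $F_0(u)=(n-s_\theta)u$ and $F_1(u)=:F(u)$. If $\theta_i=\vartheta$, then $U_i$ has density $\rho_\vartheta(x(u))$, where $\rho_\vartheta(y)=\cosh(\vartheta y)e^{-\vartheta^2/2}$. This density is nonincreasing in $u$, so **$F$ is concave**.

For $A>23$, put $A'=(2A)^{4/3}$ and
$$\mathcal E_A=\big\{|N_j(u)-F_j(u)|\le AF_j(u)^{3/4}\ \text{ for all }u\in[0,1],\ j=0,1\big\}.$$

**Lemma 1.** *Uniformly in $n$ and $\theta$, $P_\theta(\mathcal E_A^c)\le CA^{-4/3}$. On $\mathcal E_A$,*
$$N_j\le A'F_j,\qquad N_j(u)\ge F_j(u)/2\ \text{ whenever }F_j(u)\ge(2A)^4.\tag{2}$$

We therefore fix $A$, argue on $\mathcal E_A$, and let $A\to\infty$ at the end. On $\mathcal E_A$, all $o(1)$ terms are deterministic and uniform over $\ell_0[s_n]$. The score is denoted by $M(w)=wL'(w)$.

**Lemma 2.** *There are constants $C_*,\gamma>0$ and an even continuous function $\beta$, strictly increasing on $[0,\infty)$, with*
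$$\int\beta\phi=0,\qquad \beta(x)\phi(x)\sim\tfrac\alpha2C_*|x|^{-1-\alpha}\quad(|x|\to\infty),\tag{3}$$
*for which the following holds. For small $w$, set*
$$h(u)=\beta(x(u)),\quad \psi_w=\frac{wh}{1+wh},\quad Z(w)=\sum_{i=1}^n\psi_w(U_i),\quad v(w)=C_*w\zeta_w^{-\alpha}.$$

*(i) For small $w$, $|M(w)-Z(w)|\le Cw^\gamma(nw+|Z(w)|)$.*

*(ii) The functions $s$ and $S$ are strictly decreasing in $|x|$, except for SAS at $w=1$, where they vanish. Also $S\le s$. As $w\to0$,*
$$\sup_u|s(x(u);w)-1+\psi_w(u)|\to0,$$
*and $S(x(u);w)<t$ exactly when $u<u_S(w)$, where $u_S(w)\sim\frac t{1-t}v(w)$.*

*(iii) For each small $w_0>0$ there is $c_1>0$ such that, for large $n$ and on $\mathcal E_A$, $M(w)\le-c_1n$ for all $w\ge w_0$.*

"Small $w$" always includes the requirement $wh\ge-1/2$. We also use
$$K(w)=nv(w),\qquad a(w)=\alpha v(w)/\zeta_w^2,\qquad H(u)=\int_0^uh,$$
$$Z_1(w)=\sum_{i\in S_\theta}\psi_w(U_i),\qquad \Psi_c(w)=\sum_{i\in S_\theta}\psi_w(U_i)\mathbf 1\{U_i\le cv(w)\}.$$
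The ratio $K(w)/w$ is increasing, while $Z(w)/w$ and $Z_1(w)/w$ are nonincreasing.

As $u\to0$, we have $x(u)=\zeta_u+O(\zeta_u^{-1}\log\zeta_u)$ and $\phi(x(u))\sim ux(u)/2$. Hence (3) gives $h(u)\sim\alpha C_*u^{-1}\zeta_u^{-2-\alpha}$ and $H(u)\sim C_*\zeta_u^{-\alpha}$. It follows that, for fixed $y>0$ and $w\to0$,
$$wh(ya(w))\to1/y,\qquad wh(yv(w))\to0,\qquad wH(yv(w))\sim wH(a(w))\sim v(w).\tag{4}$$

**Lemma 3.** *For each $\eta>0$ there is $C_\eta$ such that, for all $\theta$ and $u\in(0,1)$,*
$$\int_u^1h\,dF\le x(u)^{-\alpha}\{\eta F(u)/u+C_\eta s_\theta\}.$$

**Proposition 2.** *Fix $A,c,\delta,\eta>0$. There is $w_0>0$ such that, for large $n$, on $\mathcal E_A$, and for all $w\le w_0$ with $K(w)\ge\delta$,*
$$|Z(w)-Z_1(w)+K(w)|\le\eta K(w),\tag{5}$$
$$|Z_1(w)-\Psi_c(w)|\le\eta\{K(w)+N_1(cv(w))\},\tag{6}$$
$$|M(w)-\Psi_c(w)+K(w)|\le\eta\{K(w)+N_1(cv(w))\}.\tag{7}$$

**Lemma 4.** *Fix $\epsilon\in(0,1/2]$ and $D>1$, and let $w_1$ be small enough.*

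*(a) If $w_1\ge1/n$ and $M(w)\le-B$ for all $w\ge w_1$, with $B\ge2\xi$, then $\mu(w>(1+\epsilon)w_1)\le C_\epsilon/B$.*

*(b) If $M>0$ on $(0,w_1]$, then $\mu(w<\epsilon w_1)\le C\epsilon^\xi$. If also $M\ge B$ on $[w_1/2,w_1]$, then $\mu(w<(1-\epsilon)w_1)\le C_\epsilon e^{-B\epsilon/2}$.*

*(c) If $Z(w_1)\ge\epsilon K(w_1)$, then $M(w)\ge\epsilon K(w_1)w/(2w_1)$ for $w\le w_1$. If $Z(w_1)\le-\epsilon K(w_1)$, then $M\le-\epsilon K(w_1)/2$ on $[w_1,Dw_1]$.*

### 5.2. Proof of Theorem 1(i)

*Step 1 (upper bound on $w$).* Fix $c>0$, and take $w_0$ from Proposition 2 with $\delta=1$ and $\eta=1/6$. Define
$$w_*=\sup\{w\le w_0:\ K(w)\le1\vee2N_1(cv(w))\},\qquad u_*=cv(w_*).$$
The supremum is attained, because $K$ is continuous and $N_1$ is nondecreasing. Moreover $1\le K(w_*)\le1\vee2s_\theta$. Thus $w_*=o(1)$, and $w_*>1/n$ since $K(1/n)\to0$.

For $w\in(w_*,w_0]$, we have $\Psi_c(w)\le N_1(cv(w))<K(w)/2$. So (7) gives
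$$M(w)\le-K(w)/4\qquad(w_*<w\le w_0).\tag{8}$$
By Lemma 2(iii), $M\le-c_1n$ beyond $w_0$. Hence $\hat w\le w_*$.

For fixed large $B$, we have $K(w)\ge4B$ on $[4Bw_*,w_0]$. Therefore $M(w)\le-B$ for all $w\ge4Bw_*$, and Lemma 4(a) yields
$$\mu(w>6Bw_*)\le C/B.\tag{9}$$
Uniformly over $w\le6Bw_*$, Lemma 2(ii) and (4) give
$$s(x(u_*);w)\ge1-6Bw_*h(u_*)-o(1)=1-o(1).$$
Fix $\epsilon\in(0,1-t)$. Taking $B$ large, we obtain for large $n$
$$\hat s_i\ge1-\epsilon\quad\text{whenever }U_i\ge u_*.\tag{10}$$

*Step 2 (signals dominate below $u_*$).* Choose $c$ so small that
$$c<1/A',\qquad 1/(2cA'^2)\ge(2A)^4,\qquad 4cA'^2\le\epsilon.$$
We claim that
$$N_0(u)\le\epsilon N_1(u)\qquad\text{for all }u\le u_*.\tag{11}$$
We may assume $N_0(u)\ge1$, so that $nu\ge1/A'$ by (2). Since $nu\le cK(w_*)$ and $c<1/A'$, this forces $K(w_*)>1$. Hence
$$nu_*/c=K(w_*)\le2N_1(u_*)\le2A'F(u_*).$$
By concavity, $F(u)\ge nu/(2cA')\ge(2A)^4$. Then (2) gives $N_1(u)\ge nu/(4cA')\ge N_0(u)/(4cA'^2)$, which proves (11).

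*Step 3 (conclusion).* By Lemma 2(ii), each procedure rejects a set of the form $\{i:U_i\le\hat u\}$. For $\varphi^s$, (10) allows us to take $\hat u\le u_*$, and (11) gives $\mathrm{FDP}\le\epsilon$.

For $\varphi^{Cs}$, let $V'$ count the rejected nulls with $U_i>u_*$. The rejected $\hat s_i$ sum to at most $tR$, so $(1-\epsilon)V'\le tR$ by (10). The other false discoveries number $N_0(\hat u\wedge u_*)\le\epsilon R$. Therefore $\mathrm{FDP}\le\epsilon+t/(1-\epsilon)$ on $\mathcal E_A$ for large $n$. As $\epsilon$ and $A$ are arbitrary, (i) follows. ∎

### 5.3. Proof of Theorem 1(ii)

The difficulty is that the threshold depends on the null observations, while the number of discoveries may stay bounded. We show that either $\hat w$ is nearly a function of the signal observations alone, or the FDP is small.

Now put $c=t/(1-t)$. Fix $\epsilon\in(0,1/10)$, and set $c'=(1-\epsilon)c$ and $D=2cA'/\epsilon$. Choose $\delta>0$ with $2cA'\delta<1$, and $\eta\in(0,\epsilon)$ with
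$$1-2\eta-\eta D>2\sqrt{\eta D/\epsilon}.\tag{12}$$
Take $w_0$ from Proposition 2 with constants $A,c',\delta,\eta/2$.

Let $w_+$ be the largest $w\le w_0$ such that $Z_1(w)\ge(1-\eta)K(w)$, and let $w_+=1/n$ if there is none. It depends only on $(X_i)_{i\in S_\theta}$. Since $K(w_+)\le2s_n$, we have $w_+=o(1)$.

By Step 1 above, $\hat w=o(1)$ on $\mathcal E_A$. So for large $n$,
$$c'v(\hat w)<u_S(\hat w)<(1+\epsilon)cv(\hat w).$$
Write $\hat K=K(\hat w)$ and $T=N_1(c'v(\hat w))$. The procedure makes at least $T$ true discoveries, and $V\le2cA'\hat K$ by (2). If $\hat K\le\delta$, then $V=0$.

Suppose $\hat K>\delta$. Then $1/n<\hat w<1$, so $M(\hat w)=0$. Lemma 2(i) gives $Z(\hat w)=o(\hat K)$. By (5) and (6),
$$|Z_1(\hat w)-\hat K|\le\eta\hat K,\qquad \Psi_{c'}(\hat w)\ge(1-2\eta)\hat K-\eta T.\tag{13}$$
Hence $\hat w\le w_+$. Since $\Psi_{c'}(\hat w)\le T$, we also get $T\ge(1-3\eta)\hat K$.

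*Case 1: $w_+\le(1+\epsilon)\hat w$.* For large $n$, $K(w_+)\le(1+2\epsilon)\hat K$, so $T\ge(1-5\epsilon)K(w_+)$. With $V_+=N_0((1+\epsilon)cv(w_+))$,
$$\mathrm{FDP}\le Q:=\frac{V_+}{V_++(1-5\epsilon)K(w_+)}.$$

*Case 2: $w_+>w':=(1+\epsilon)\hat w$.* By monotonicity,
$$\frac{Z_1(w')}{w'}\ge\frac{Z_1(w_+)}{w_+}\ge(1-\eta)\frac{K(w_+)}{w_+}\ge(1-\eta)\frac{\hat K}{\hat w}.$$
Put $y_i=\hat wh(U_i)$. Together with (13), this gives
$$2\eta\hat K\ge Z_1(\hat w)-\frac{Z_1(w')}{1+\epsilon}=\sum_{i\in S_\theta}\frac{\epsilon y_i^2}{(1+y_i)(1+(1+\epsilon)y_i)}.$$
All terms are nonnegative. The $T$ terms with $U_i\le c'v(\hat w)$ have $y_i\ge0$, and each is at least $\epsilon\psi_{\hat w}(U_i)^2/2$. By the Cauchy–Schwarz inequality,
$$\Psi_{c'}(\hat w)\le2\sqrt{\eta T\hat K/\epsilon}.$$
If $T\le D\hat K$, this contradicts (12) and (13). So $T>D\hat K$, and $\mathrm{FDP}\le V/T\le\epsilon$.

In all cases $\mathrm{FDP}\le\epsilon+Q$ on $\mathcal E_A$. Since $\Sigma=I$, the conditional mean of $V_+$ given the signal observations is at most $(1+\epsilon)cK(w_+)$. The conditional Jensen inequality then gives
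$$\mathrm{FDR}(\theta,\varphi^S)\le P_\theta(\mathcal E_A^c)+\epsilon+\frac{(1+\epsilon)c}{(1+\epsilon)c+1-5\epsilon}.$$
Let $n\to\infty$, then $\epsilon\to0$ and $A\to\infty$. The limit is $c/(1+c)=t$. ∎

### 5.4. Proof of Theorem 2

Write $\zeta=\zeta_{s_\theta/n}$ and fix $\epsilon\in(0,1/2)$. Let
$$T^\pm=\#\{i\in S_\theta:|X_i|\ge\zeta\pm\epsilon\}.$$
Then $E_\theta T^\pm/s_\theta=1-\Lambda(\theta)+O(\epsilon)+o(1)$. It suffices to show that, on $\mathcal E_A$ and for large $n$,
$$T^+-\epsilon s_\theta\le R-V\le T^-.$$
Every rejection of $\varphi^s$ is a rejection of $\varphi^{Cs}$ and, under EB, of $\varphi^S$. So we prove the upper bound for the last two and the lower bound for the first.

*Upper bound.* For $\varphi^{Cs}$, Section 5.2 gives $\mathrm{FDP}\le(1+t)/2$, so $N_0(\hat u)=V\le Cs_\theta$. By (2), $\hat u\le C_As_\theta/n$. For $\varphi^S$, we have $u_S(\hat w)\le Cv(w_*)\le Cs_\theta/n$. In both cases every rejected $|X_i|$ is at least $\zeta-o(1)$.

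*Lower bound.* We may assume $T^+\ge\epsilon s_\theta$. Set $w_1=c_2\epsilon s_\theta/n$, with $c_2$ a small constant. By (3),
$$w_1\beta(\zeta+\epsilon)\asymp e^{\epsilon\zeta}\zeta^{-1-\alpha}\to\infty.$$
Since $\psi_{w_1}\ge-Cw_1$ everywhere, for $c_2$ small and $n$ large we get
$$Z(w_1)\ge T^+/2-Cnw_1\ge\epsilon s_\theta/4\ge K(w_1).$$
Lemma 4(c), Lemma 4(b) and (9) show that $\mu$ gives mass at least $1-C\delta^\xi-C/B$ to $[\delta w_1,6Bw_*]$. Choose $\delta$ and $B$ so that this mass exceeds $1-t/2$. On this interval, for $|x|\ge\zeta+\epsilon$,
$$s(x;w)\le\{1+\delta w_1\beta(\zeta+\epsilon)\}^{-1}+o(1)=o(1).$$
So $\varphi^s$ rejects all the signals counted by $T^+$. ∎

### 5.5. Proof of Theorem 3

Suppose there are $k=k_n\to\infty$, with $k=o(n)$, and $\omega\in[1,\infty)$ such that, for every fixed $y>0$,
$$F\Big(\frac{yk}{n\zeta_{k/n}^2}\Big)\sim k,\qquad F\Big(\frac{yk}n\Big)\sim\omega k.\tag{14}$$
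We show that the FDPs of $\varphi^S$ and $\varphi^{Cs}$ tend to $t/\{t+(1-t)\omega\}$ and $(1-(1-t)\omega)_+$. We then verify (14) in the two cases.

*Step 1 (concentration of $\mu$).* On $\mathcal E_A$, (14) also holds for $N_1$. Define $w^{(y)}$ by $K(w^{(y)})=yk$. Then $w^{(y)}\sim yw^{(1)}$ and $a(w^{(y)})\asymp k/(n\zeta_{k/n}^2)$.

Fix $D>1$, and write $a$ and $v$ for their values at $w^{(y)}$. By (4),
$$\Big(\frac D{1+D}-o(1)\Big)N_1(a/D)\le\Psi_1(w^{(y)})\le N_1(Da)+\Big(\frac1{1+D}+o(1)\Big)N_1(v).$$
Letting $D\to\infty$ shows that $\Psi_1(w^{(y)})\sim k$. By (5) and (6),
$$Z(w^{(y)})=(1-y+o(1))k.\tag{15}$$

Now take $D=5A'\omega$. If $K(w)\ge Dk$, then (2) and concavity give
$$N_1(v(w))\le A'F(Dk/n)\frac{K(w)}{Dk}<K(w)/2.$$
So $w_*<w^{(D)}$, where $w_*$ is defined with $c=1$. By (8) and Lemma 2(iii), $M\le-k$ beyond $w^{(D)}$.

Next fix a small $\epsilon>0$, and apply Lemma 4(c) to (15) with $y=1\pm\epsilon$. For a constant $c_\epsilon>0$, we get $M\le-c_\epsilon k$ on $[w^{(1+\epsilon)},w^{(D)}]$, and $M(w)\ge c_\epsilon kw/w^{(1-\epsilon)}$ for $w\le w^{(1-\epsilon)}$. By Lemma 4(a) and (b), $w/w^{(1)}\to1$ in $\mu$-probability. Since $|w\partial_w\psi_w|\le2$, Lemma 2(ii) gives
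$$\max_i|\hat s_i-1+\psi_{w^{(1)}}(U_i)|\to0.\tag{16}$$

*Step 2 (the limits).* Let $c=t/(1-t)$. For $\varphi^S$, we have $u_S(\hat w)\sim ck/n$. Hence $V\sim ck$ and $R-V\sim\omega k$, as required.

For $\varphi^{Cs}$, let $a=a(w^{(1)})$. For every fixed $D>1$, both $\{i:U_i\le a/D\}$ and $\{i:U_i\le Da\}$ have $k(1+o(1))$ elements, because $na=o(k)$. By (4) and (16), $\hat s_i\le1/(1+D)+o(1)$ on the first set, and $\hat s_i\ge D/(1+D)-o(1)$ outside the second.

For $y>1$, the average of the $\lfloor yk\rfloor$ smallest $\hat s_i$ therefore tends to $1-1/y$. Hence $R\sim k/(1-t)$. For each $y>0$ we also have $N_0(yk/n)\sim yk$ and $N_1(yk/n)\sim\omega k$. It follows that $V/k\to(1/(1-t)-\omega)_+$, which gives the stated limit.

*Step 3 (verification of (14)).* Write $\zeta=\zeta_{s_\theta/n}$. In case (i), take $k=s_\theta(1-\Lambda(\theta))\asymp s_\theta$. Both arguments $u$ in (14) satisfy $x(u)=\zeta+o(1)$. So $F(u)=k+o(s_\theta)$, and $\omega=1$.

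In case (ii), let $b=\kappa_n\zeta/\log\log(n/s_\theta)$ and $\vartheta=\zeta-b\sim\zeta$. The ratio $F(u)/u$ decreases continuously from $\infty$ to $s_\theta$. So there is $u_1$ with $k:=F(u_1)=n\zeta^2u_1$. Since $k\le s_\theta$, we have $x_1:=x(u_1)\ge\zeta$ for large $n$. Thus $d:=x_1-\vartheta\ge0$.

Uniformly for $x(u)\ge\zeta-1$, we have $F(u)\sim s_\theta\bar\Phi(x(u)-\vartheta)$. Taking logarithms in $s_\theta\bar\Phi(d)\sim2n\zeta^2\bar\Phi(x_1)$ gives
$$\vartheta^2+2\vartheta d=x_1^2-d^2=\zeta^2+O(\log(\zeta+d)).$$
Hence $d=b(1+o(1))+o(1)$, and $\log(s_\theta/k)=O(1+b^2)=o(\log(n/s_\theta))$. It follows that $\zeta_{k/n}\sim\zeta$. Since $s_\theta\ge n^\upsilon$, also $k\to\infty$.

Multiplying $u_1$ by a constant moves $x_1$ by $O(1/\zeta)$. Multiplying it by $y\zeta^2$ lowers $x_1$ by $\Delta\sim\log\log(n/s_\theta)/\zeta$. Now $(\log\bar\Phi)'(z)=-z+O(1)$ for $z\ge-1$. So $F$ is multiplied by $1+o(1)$ in the first case, and by $\exp\{\Delta(d+O(1))\}\to e^\kappa$ in the second. This is (14) with $\omega=e^\kappa$. ∎

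## Appendix A. Proofs of the technical results

### A.1. Proof of Lemma 1

For bounded functions $\chi_i$, let $c_{il}$ be their coefficients in the orthonormal Hermite basis. Mehler's formula gives
$$\mathrm{Var}\sum_i\chi_i(\varepsilon_i)=\sum_{l\ge1}\sum_{i,j}c_{il}c_{jl}\Sigma_{ij}^l\le C_\Sigma\sum_i\mathrm{Var}\,\chi_i(\varepsilon_i).$$
For the inequality, note that $C_\Sigma I-(\Sigma_{ij}^l)$ is the entrywise product of $C_\Sigma I-\Sigma$ and $l-1$ copies of $\Sigma$. It is positive semidefinite by Schur's product theorem. Thus $\mathrm{Var}\,N_j(u)\le C_\Sigma F_j(u)$.

Fix $j$ with $F_j(1)>0$, and put $\delta=(23/A)^{4/3}<1$. For $l\ge1$, define $u_l$ by $F_j(u_l)=\delta l^4\wedge F_j(1)$. By the Markov and Chebyshev inequalities, outside an event of probability $\delta(1+2C_\Sigma)$,
$$N_j(u_1)=0,\qquad |N_j(u_l)-F_j(u_l)|\le l^3\quad\text{for all }l.$$
The inequality defining $\mathcal E_A$ then holds for $u\le u_1$. For $u_l<u\le u_{l+1}$, monotonicity gives
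$$|N_j(u)-F_j(u)|\le(l+1)^3+(l+1)^4-l^4\le23l^3\le AF_j(u)^{3/4}.$$

The second part of (2) is immediate, and so is the first when $F_j\ge1$. If $F_j<1$, then $N_j\le2AF_j^{3/4}$. So either $N_j=0$, or $F_j\ge(2A)^{-4/3}$ and $N_j\le A'F_j$. ∎

### A.2. Proof of Lemma 2

Put $r_w=f_w/\phi$ and $m_w=w\partial_w\log r_w$, so that $M(w)=\sum_im_w(X_i)$.

*Expansion of the marginal.* We first construct $\beta$ satisfying (3) and
$$|r_w-1-w\beta|+|w\partial_wr_w-w\beta|\le Cw^{1+\gamma}(1+|\beta|).\tag{17}$$
For SAS priors, take $\beta=g/\phi-1=\int\rho_\vartheta\,\Gamma(d\vartheta)-1$. The left side of (17) is then zero.

For GL priors, $\sigma=\tau\lambda$ has density $w\sigma^{-1-\alpha}l(\sigma/\tau)$, where $l(\lambda)=c_0\{\lambda^2/(1+\lambda^2)\}^{a_0+\alpha/2}$. Let $z=\sigma^2/(1+\sigma^2)$ and $k_\sigma(x)=\sqrt{1-z}\,e^{zx^2/2}$, so that $k_\sigma\phi$ is the $\mathcal N(0,1+\sigma^2)$ density. Define
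$$\beta(x)=c_0\int_0^\infty(k_\sigma(x)-1)\sigma^{-1-\alpha}d\sigma.$$
For $\sigma\le1$,
$$|k_\sigma(x)-1|\le C\sigma^2(1+x^2)e^{x^2/4}.\tag{18}$$
So the integral converges, and Fubini's theorem gives $\int\beta\phi=0$. Clearly $\beta$ is strictly increasing in $|x|$.

Substituting $\sigma=|x|y$ and using dominated convergence,
$$|x|^{1+\alpha}\phi(x)\int_1^\infty k_\sigma(x)\sigma^{-1-\alpha}d\sigma\to\int_0^\infty\phi(1/y)y^{-2-\alpha}dy\in(0,\infty).$$
The other terms are negligible by (18). This proves (3).

The function $r_w-1$ is the integral of $w(k_\sigma-1)\sigma^{-1-\alpha}$ against $l(\sigma/\tau)$. The function $w\partial_wr_w$ is the same integral with $l(\lambda)$ replaced by $l(\lambda)-\lambda l'(\lambda)/\alpha$. With $\gamma'=1-\alpha/2$, we have $|l-c_0|+|\lambda l'|\le C\lambda^{-\gamma'}$. So the left side of (17) is at most
$$Cw\tau^{\gamma'}\int_0^\infty|k_\sigma-1|\sigma^{-1-\alpha-\gamma'}d\sigma\le Cw\tau^{\gamma'}(1+|\beta|).$$
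Here we used $\alpha+\gamma'<2$, (18) and (3). This is (17) with $\gamma=\gamma'/\alpha$.

*Part (i).* By (17), $r_w=(1+w\beta)(1+O(w^\gamma))$ uniformly in $x$, and
$$|m_w(x(u))-\psi_w(u)|\le Cw^\gamma(w+|\psi_w(u)|).$$
Since $\psi_w\ge-Cw$, we have $\sum_i|\psi_w(U_i)|\le|Z(w)|+Cnw$. Summing over $i$ proves (i).

*Part (ii).* We have
$$s=\frac{\nu_w}{r_w},\qquad S(x;w)=\frac{\int_{|x|}^\infty\nu_w\phi}{\int_{|x|}^\infty r_w\phi},$$
where $\nu_w=1-w$ for SAS, and $\nu_w(x)=\int e^{-|\vartheta x|-\vartheta^2/2}\,\Pi_w(d\vartheta)$ for GL. The function $\nu_w\le1$ is nonincreasing in $|x|$, and $r_w$ is strictly increasing in $|x|$. This gives the monotonicity of $s$. The claims $S\le s$ and monotonicity of $S$ follow, because $S$ is a tail average of $s$.

As $w\to0$, $\nu_w\to1$ uniformly on $|x|\le2\log(1/w)$, by dominated convergence. Outside this range $w\beta\to\infty$. Hence $s-(1+w\beta)^{-1}\to0$ uniformly.

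Finally take $u=yv(w)$ with $y>0$ fixed. At $x(u)$, twice the numerator of $S$ is $u(1+o(1))$. Twice the denominator is $u+wH(u)+O(w^{1+\gamma})$, by (17). So $S(x(u);w)\to y/(1+y)$ by (4), which is a consequence of (3) alone. This gives the equivalent of $u_S$.

*Part (iii).* Let $E_0$ denote expectation for a standard normal variable $X$. If $m_w\le1$ is monotone in $|x|$ with total variation at most $C$, then on $\mathcal E_A$, integration by parts gives
$$M(w)\le s_\theta+(n-s_\theta)E_0m_w+CAn^{3/4}.\tag{19}$$

For SAS priors, apply this at $w_0$, where $E_0m_{w_0}=-E_0\{(w_0\beta)^2/(1+w_0\beta)\}<0$. The claim follows because $M(w)/w$ is nonincreasing.

For GL priors, differentiating the density of $\sigma$ gives
$$m_w(x)=1-\frac{2a_0+\alpha}\alpha\,E_w\Big[\frac1{1+\lambda^2}\,\Big|\,X_1=x\Big].$$
This lies in $[-2a_0/\alpha,1]$. It increases with $|x|$, because $k_\sigma(x)$ has a monotone likelihood ratio. So (19) applies for every $w$.

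Let $\bar\theta(x)=xE_w[z\mid x]$ be the posterior mean. Its derivative is the posterior variance, which is at most $1+x^2$. Since $\tau$ is a scale parameter,
$$\alpha m_w(x)=E_w[\theta_1(x-\theta_1)\mid x]=x\bar\theta-\bar\theta^2-\bar\theta'.$$
Stein's identity now gives $\alpha E_0m_w=-E_0\bar\theta(X)^2$, a form of the mismatched estimation identity of [17].

For $\tau\ge\tau_0$, the ratio $l(\sigma/\tau)/l(\sigma/\tau_0)$ is nondecreasing in $\sigma$. Therefore
$$E_w[z\mid x]\ge E_w[z\mid0]\ge E_{w_0}[z\mid0]>0\qquad(w\ge w_0).$$
So $\sup_{w\ge w_0}E_0m_w<0$, and (19) proves (iii). ∎

### A.3. Proof of Lemma 3

Put $x=x(u)$, and consider one signal $\vartheta$. Since $\beta$ increases in $|y|$ and has mean zero, $\int_{|y|\le x}\beta\phi\le0$. Also $\beta(y)\phi(y)\le C|y|^{-1-\alpha}$ for all $y\ne0$. Hence
$$\int_{|y|\le x}\beta\phi\rho_\vartheta\le\int_{|y|\le x}\beta\phi\,\{\rho_\vartheta-\rho_\vartheta(0)\}\le Cx^{-\alpha}e^{-\vartheta^2/2}J(|\vartheta|x),$$
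where
$$J(p)=\int_0^1(\cosh(pz)-1)z^{-1-\alpha}dz.$$
The ratio $(\cosh(pz)-1)/(\cosh p-1)$ is at most $z^2$, and tends to $0$ as $p\to\infty$ for each $z<1$. Since $\alpha<2$, dominated convergence gives $J(p)=o(\cosh p)$. Thus $CJ(p)\le\eta\cosh p+C_\eta$ for all $p\ge0$.

The integral is therefore at most $x^{-\alpha}\{\eta\rho_\vartheta(x)+C_\eta\}$. By monotonicity of $\rho_\vartheta$, we have $\rho_\vartheta(x)\le P_\vartheta(U_1\le u)/u$. Summing over the signals proves the lemma. ∎

### A.4. Proof of Proposition 2

Write $a,v,K$ for their values at $w$. Here $o(1)$ refers to $w\to0$ and $n\to\infty$ jointly.

We use Karamata's theorem [6]: if $f$ is locally bounded on $(0,1]$ and regularly varying at $0$ with index $-p<-1$, then $\int_a^1f\sim af(a)/(p-1)$. Together with (4) and $\int_0^1h=0$, it gives
$$\int_0^1\psi_w=\int_0^a\psi_w-wH(a)-\int_a^1\frac{(wh)^2}{1+wh}=-v(1+o(1))+O(a)\sim-v.\tag{20}$$
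Since $\psi_w(u)-\psi_w(1)\le2\wedge Cw(1+|h(u)|)$, it also gives
$$\int_0^1u^{3/4}|d\psi_w(u)|=\frac34\int_0^1u^{-1/4}\{\psi_w(u)-\psi_w(1)\}\,du\le Ca^{3/4}.\tag{21}$$

*Null coordinates.* By (20), the mean of $Z-Z_1$ is $-K(1+o(1))$. Integrating by parts and using (21), its deviation from the mean on $\mathcal E_A$ is at most
$$CA(na)^{3/4}\le CA\delta^{-1/4}\zeta_w^{-3/2}K.$$
This proves (5).

*Signal coordinates.* Put $u_c=cv$ and $\chi(u)=\psi_w(u\vee u_c)$. Then
$$Z_1-\Psi_c=\int\chi\,dN_1-\psi_w(u_c)N_1(u_c),$$
and $0\le\psi_w(u_c)=o(1)$ by (4).

We have $\psi_w\le wh$ and $wx(u_c)^{-\alpha}\le Cv$. So Lemma 3 gives, for any $\eta'>0$,
$$\int\chi\,dF\le\{o(1)+C\eta'/c\}F(u_c)+CC_{\eta'}s_\theta v.$$
In the other direction, $\chi$ is nonincreasing and $F(u)\ge s_\theta u$. So by (20),
$$\int\chi\,dF\ge s_\theta\int_0^1\chi\ge s_\theta\Big(\int_0^1\psi_w-u_c\Big)\ge-(2+c)s_\theta v.$$
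Note that $s_\theta v\le(s_n/n)K=o(K)$.

By concavity, $F(u)\le uF(u_c)/u_c$ for $u\ge u_c$. On $\mathcal E_A$, (21) therefore gives
$$\Big|\int\chi\,d(N_1-F)\Big|\le CA\{F(u_c)a/u_c\}^{3/4}=o(1+F(u_c)).$$
By (2), $F(u_c)\le2N_1(u_c)+(2A)^4$, and we have $1\le K/\delta$. Choosing $\eta'$ small proves (6).

Finally, (5) and (6) hold for every $\eta$, and imply $|Z|\le C(K+N_1(u_c))$. Since $nw^{1+\gamma}=o(K)$, (7) follows from them and Lemma 2(i). ∎

### A.5. Proof of Lemma 4

For EB, the sign of $M$ gives $\hat w\le w_1$ in (a) and $\hat w\ge w_1$ in (b). We turn to HB, and use (1).

*(a)* Let $w_2=(1+\epsilon)w_1$. The unnormalised posterior mass of $[w_1,w_2]$ is at least $c_\epsilon w_2^\xi e^{L(w_2)}$. The mass beyond $w_2$ is at most
$$Ce^{L(w_2)}\int_{w_2}^\infty w^{\xi-1}(w/w_2)^{-B}dw=\frac{Cw_2^\xi e^{L(w_2)}}{B-\xi}.$$
Taking the ratio proves (a).

*(b)* The function $L$ increases on $(0,w_1]$. For the first bound, compare $(0,\epsilon w_1)$ with $[w_1/2,w_1]$. The ratio of their prior masses is at most $C\epsilon^\xi$.

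For the second, compare $(0,(1-\epsilon)w_1)$ with $[(1-\epsilon/2)w_1,w_1]$. Between these intervals $L$ increases by at least $B\log\frac{1-\epsilon/2}{1-\epsilon}\ge B\epsilon/2$.

If the hyperprior is truncated, then in each comparison either the first interval has mass zero or the second lies in $[1/n,1]$. So the same bounds hold.

*(c)* On the stated ranges, monotonicity of $Z(w)/w$ shows that $Z(w)$ has the sign of $Z(w_1)$, and that
$$|Z(w)|\ge\epsilon K(w_1)w/w_1=\epsilon C_*nw\zeta_{w_1}^{-\alpha}.$$
For $w_1$ small, the error in Lemma 2(i) is then at most $|Z(w)|/2$. ∎

### A.6. Proof of Proposition 1

Let $\beta=g/\phi-1$, $w=n^{-1/4}$, $\chi=\beta/(1+w\beta)$ and $\vartheta=(\log n)^{-1/2}$. Then $L'(w)=\sum_i\chi(X_i)$, and
$$-E_0\chi=E_0\{w\beta^2/(1+w\beta)\}.$$
On $|x|\le1/(2\vartheta)$ we have $|\beta|\le n^{1/8}$. Since $E_0|\beta|\le2$, this range contributes $O(n^{-1/8})$. The remaining range contributes at most $\int_{|x|>1/(2\vartheta)}g$, which is $o(\vartheta^2)$ because the variance is finite. So $-E_0\chi\le e_n\vartheta^2$ for some $e_n\to0$, and we may take $e_n\ge1/\log n$.

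For independent standard normal $X,X'$,
$$E_\vartheta\chi-E_0\chi=\tfrac12E\big[\{\chi(X)-\chi(X')\}\{\rho_\vartheta(X)-\rho_\vartheta(X')\}\big]\ge c\vartheta^2.$$
Indeed the integrand is nonnegative, and it is at least a constant times $\vartheta^2$ when $|X|\in[2,3]$ and $|X'|\le1$.

Let $\theta$ have $s_n=\lceil n\sqrt{e_n}\rceil$ coordinates equal to $\vartheta$, and the others zero. Then $E_\theta L'(w)\ge c'n(\log n)^{-3/2}$, while $\mathrm{Var}_\theta L'(w)\le n/w^2=n^{3/2}$. Since $L$ is concave, $\hat w\ge n^{-1/4}$ with probability tending to $1$. On this event,
$$s(\sqrt{\log n};\hat w)\le n^{1/4}(\phi/g)(\sqrt{\log n})\to0.$$
So each procedure rejects a set $\{i:U_i\le\hat u\}$ with $\hat u\ge u_n:=2\bar\Phi(\sqrt{\log n})$, and $nu_n\to\infty$.

Since $\vartheta\sqrt{\log n}=1$, we have $F(u_n)\le Cs_nu_n$. By concavity, $F(\hat u)\le Cs_n\hat u$. On $\mathcal E_A$, (2) gives
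$$N_1(\hat u)\le CA's_n\hat u,\qquad N_0(\hat u)\ge(n-s_n)\hat u/2.$$
The FDP therefore tends to $1$ in probability. ∎
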